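# The Gram–Schmidt Walk Design with a Diverging Number of Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gram–Schmidt Walk design balances many covariates in polynomial time, and its mean squared error is bounded in every finite sample. Normal-theory inference for it has so far required well-conditioned covariates whose number is a small power of the sample size $n$. We remove these restrictions whenever the robustness parameter is at least $1/2$. Adapting the coupling strategy that Wang and Li (2022) used for rerandomization, we approximate the Horvitz–Thompson estimator by a sum of independent variables, with an error bound valid for every covariate matrix. The covariance of the assignment is close to the ridge regression resolvent in operator norm if and only if the largest leverage is small. With $o(n)$ covariates and mild conditions on the least squares fit, the estimator is asymptotically Gaussian and attains the precision of perfect balance. We also derive a Berry–Esseen-type bound and large-sample confidence intervals.

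## 1. Introduction

Random assignment justifies causal inference without a model for the outcomes, but a particular assignment may balance the covariates poorly. Rerandomization (Morgan and Rubin, 2012) discards the unbalanced assignments. Wang and Li (2022) showed that, as the acceptance probability shrinks, it can reach the precision of perfect balance and still support randomization-based inference. Their guarantee allows $o(\log n)$ covariates.

The Gram–Schmidt Walk design of Harshaw, Sävje, Spielman and Zhang (2024) is a leading alternative when there are many covariates. It builds on the discrepancy algorithm of Bansal, Dadush, Garg and Lovett (2019), and its variance and tail bounds hold in any dimension. Cytrynbaum (2026) recently used the walk to balance high-dimensional function classes.

Its distribution theory is much narrower. To our knowledge, the only central limit theorems are those of Harshaw et al. (2024) and Chatterjee, Dey and Goswami (2023), and both confine the number of covariates to a small power of $n$. This leaves open whether the design supports Gaussian inference in the high-dimensional settings that motivate it.

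We answer this question for all robustness parameters $\phi\ge 1/2$. The strategy is borrowed from Wang and Li (2022). Following Hájek (1960), they couple a dependent design with independent assignments and bound the mean squared difference. They then convert that bound into a Gaussian approximation while tracking the dimension. For the walk, we must first identify the right independent sum. We must also control the units whose assignments are fixed prematurely, which is the main technical contribution.

Section 2 sets up the problem and reviews earlier work. Section 3 gives the coupling and a Berry–Esseen-type bound. Section 4 derives the asymptotic properties of the design, Section 5 constructs confidence intervals, and Section 6 concludes. All proofs are in the Appendix.

## 2. Framework, Notation and Related Work

### 2.1. Potential outcomes and the estimator

Unit $i\in[n]=\{1,\dots,n\}$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and covariates $X_i\in\mathbb R^K$. It is treated if $z_i=1$ and untreated if $z_i=-1$, each with probability $1/2$. Its observed outcome is $Y_i$. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. The Horvitz–Thompson estimator $\hat\tau=2n^{-1}\sum_i z_iY_i$ satisfies
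$$
n(\hat\tau-\tau)=z^\top\mu,\qquad \mu_i=Y_i(1)+Y_i(0).
$$
We write $\|\cdot\|$ for the Euclidean and operator norms and $\preceq$ for the positive semidefinite order. The letter $C$ denotes absolute constants that may change between occurrences.

### 2.2. The Gram–Schmidt Walk design

Throughout, $\phi\in[1/2,1)$. Put
$$
\xi=\max_i\|X_i\|>0,\qquad \rho=\frac{1-\phi}{\phi}\le 1,\qquad x_i=\frac{\sqrt\rho}{\xi}X_i .
$$
Let $\mathbf x$ be the $n\times K$ matrix with rows $x_i^\top$, and let $J=\mathbf x\mathbf x^\top$. The walk starts at $z=0$. A unit is *alive* if $|z_i|<1$ and *frozen* otherwise. The following steps are repeated until all units are frozen.

1. If there is no alive pivot, draw a pivot $p$ uniformly from the alive units.
2. Let $u$ minimize $u^\top(I+J)u$ subject to $u_p=1$ and $u_i=0$ for all frozen $i$.
3. Move $z$ along $u$ or $-u$ until an alive unit freezes. Choose the direction at random so that the move has mean zero.

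### 2.3. Existing results and challenges

Define the ridge loss
$$
V=\mu^\top(I+J)^{-1}\mu=\min_\beta\{\|\mu-\mathbf x\beta\|^2+\|\beta\|^2\}.
$$
Harshaw et al. (2024) proved that $\mathrm{Var}(z^\top\mu)\le V/\phi$. Their central limit theorem assumes that the smallest singular value of the covariate matrix is at least of order $\sqrt n$, that $\xi^2=O(K\log n)$, and that $K=O(n^{1/10-\epsilon})$. Chatterjee et al. (2023) approximated the walk by a simpler skeletal process. In their low-dimensional regime, they found that the limiting variance is the least squares residual sum of squares.

The obstacle in high dimension is *early freezing*: a unit can reach $\pm1$ before it becomes a pivot. When some leverages are large, this cannot be excluded. The frozen set is chosen adaptively, and deleting even a small adaptive set can change a regression completely.

## 3. A Hájek-type Coupling and a Berry–Esseen-type Bound

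### 3.1. Motivation

Suppose that a random fraction $s$ of the units is alive. A move of the pivot changes $z^\top\mu$ in proportion to the pivot's residual from the ridge regression on the other alive units. We therefore expect the following residuals and leverages to govern the walk:
$$
r(s)=(I+sJ)^{-1}\mu,\qquad \ell_i(s)=x_i^\top(I+s\,\mathbf x^\top\mathbf x)^{-1}x_i,\qquad 0\le s\le1 .
$$
Since $\int_0^1(1+s\lambda)^{-2}ds=(1+\lambda)^{-1}$, we have $\int_0^1\|r(s)\|^2ds=V$. The approximation error will be measured by
$$
h(s)=\sum_{i=1}^n\ell_i(s)r_i(s)^2,\qquad H=\int_0^1h(s)\,ds .
$$
Because $\ell_i(s)\le\rho$, we always have $H\le\rho V$.

### 3.2. Gaussian approximation under the design

**Theorem 1.** *The assignment $z$ can be coupled with mutually independent uniform variables $U_1,\dots,U_n$ on $[0,1]$ and fair signs $\varepsilon_1,\dots,\varepsilon_n$ so that, for every $\mu\in\mathbb R^n$,*
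$$
\mathbb E\Big\{z^\top\mu-\sum_{i=1}^n\varepsilon_i\,r_i(U_i)\Big\}^2\le C\sqrt{HV}.
$$

The approximating sum has independent terms and variance exactly $V$. The theorem places no condition on the number, size or conditioning of the covariates.

One coupling serves all outcomes, so we also obtain a joint approximation. Let $\mu^{(1)},\dots,\mu^{(q)}$ be orthonormal for the inner product defined by $(I+J)^{-1}$. Let $\mathbf r_i(s)\in\mathbb R^q$ collect their residuals at unit $i$, and let $H_+$ be the sum of their values of $H$.

**Theorem 2.** *Let $M=(z^\top\mu^{(a)})_{a\le q}$ and $N\sim\mathcal N(0,I_q)$. For every measurable convex set $\mathcal Q\subset\mathbb R^q$,*
$$
|\mathbb P(M\in\mathcal Q)-\mathbb P(N\in\mathcal Q)|\le 58q^{1/4}\sum_{i=1}^n\int_0^1\|\mathbf r_i(s)\|^3ds+Cq^{1/3}H_+^{1/6}.
$$

The two terms play the same roles as those in Wang and Li (2022, Theorem 1(iii)). The first is the error for the independent sum, and the second is the cost of the coupling.

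## 4. Asymptotic Properties with a Diverging Number of Covariates

From now on the outcomes, the covariates, $K$ and $\phi$ may all depend on $n$. Write $\ell=\max_i\ell_i(1)$ for the largest ridge leverage.

### 4.1. The covariance of the assignment

**Corollary 1.** *For every covariate matrix:*

*(i)* $(1-C\rho^{1/4})(I+J)^{-1}\preceq\mathrm{Cov}(z)\preceq(1+C\rho^{1/4})(I+J)^{-1}$;

*(ii)* $\ell\le\|\mathrm{Cov}(z)-(I+J)^{-1}\|\le C\{\ell\log(e/\ell)\}^{1/4}$.

By (ii), the operator norm error vanishes if and only if $\ell\to0$. In that case the worst-case variance inflation over independent assignment is $1+o(1)$, even for fixed $\phi$. By (i), when $\phi\to1$ the variance is $(1+o(1))V$ for all outcomes and all covariates.

### 4.2. Asymptotic normality

**Condition 1.** $V>0$ and $H/V\to0$.

**Condition 2.** For every $c>0$,
$$
V^{-1}\sum_i\int_0^1 r_i(s)^2\,\mathbf 1\{r_i(s)^2>cV\}\,ds\to0 .
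$$

Condition 2 is Lindeberg's condition for the independent sum in Theorem 1.

**Theorem 3.** *Under Conditions 1 and 2,*
$$
\frac{n^2\mathrm{Var}(\hat\tau)}{V}\to1,\qquad \frac{n(\hat\tau-\tau)}{\sqrt V}\xrightarrow{d}\mathcal N(0,1). \tag{1}
$$

**Corollary 2.** *If $\ell\to0$, $\max_i|\mu_i|/\|\mu\|\to0$ and $\liminf V/\|\mu\|^2>0$, then (1) holds.*

Under the covariate assumptions of Harshaw et al. (2024), $\ell=O(K\log n/n)$. Corollary 2 therefore replaces their $K=O(n^{1/10-\epsilon})$ by $K=o(n/\log n)$. Moreover, $\ell\le\rho$. If $\phi\to1$ at any rate, the corollary needs no assumption on the covariates beyond its lower bound on $V$, and $K$ may exceed $n$.

### 4.3. The precision of perfect balance

Write $\mu_i=X_i^\top b+e_i$, where $b$ is the least squares coefficient of minimum norm and $e\ne0$ is the residual vector.

**Corollary 3.** *Suppose that $K=o(n)$, that $\xi^2\|b\|^2/\rho=o(\|e\|^2)$, and that*
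$$
\lim_{L\to\infty}\limsup_{n\to\infty}\|e\|^{-2}\sum_ie_i^2\,\mathbf 1\{ne_i^2>L\|e\|^2\}=0 .
$$
*Then $V/\|e\|^2\to1$ and (1) holds.*

No leverage condition appears here. The second assumption says that the ridge penalty is negligible. It holds, for example, when $\phi$ is fixed, $\xi^2=O(K)$, $\|b\|=O(1)$ and $\|e\|^2\asymp n$.

No design can deliver this precision in general beyond $o(n)$ linearly independent covariates. Averaged over $\mu\in\{\pm1\}^n$, the quantity $\mathbb E(z^\top\mu)^2$ equals $n$, whereas $\|e\|^2$ averages $n-\mathrm{rank}(\mathbf x)$.

## 5. Large-sample Inference

The loss $V$ involves both potential outcomes of each unit, so we estimate an upper bound for it. For $a=0,1$, let $V_a=Y(a)^\top(I+J)^{-1}Y(a)$. The triangle inequality gives $V^{1/2}\le V_1^{1/2}+V_0^{1/2}$.

Put $G=J(I+J)^{-1}$, $\hat Y_i(1)=(1+z_i)Y_i$ and $\hat Y_i(0)=(1-z_i)Y_i$. Define
$$
\hat V_a=\max\{0,\ \tfrac12\|\hat Y(a)\|^2-\hat Y(a)^\top G\hat Y(a)\}.
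$$
With $c_\alpha$ the $(1-\alpha/2)$ standard Gaussian quantile, let
$$
\hat{\mathcal C}_\alpha=\big[\hat\tau\pm n^{-1}c_\alpha(\hat V_1^{1/2}+\hat V_0^{1/2})\big].
$$

**Condition 3.** For $a=0,1$,
$$
\|Y(a)\|^2=O(V),\qquad \sum_iY_i(a)^4=o(V^2),\qquad \sum_i\ell_i(1)Y_i(a)^2=o(V).
$$

The last requirement follows from the first if $\ell\to0$. It also holds if $K=o(n)$, $V\asymp n$ and the squared outcomes are uniformly integrable, because $\sum_i\ell_i(1)\le K$.

**Theorem 4.** *Under (1) and Condition 3, $\hat V_a-V_a=o_{\mathbb P}(V)$ and $\liminf\mathbb P(\tau\in\hat{\mathcal C}_\alpha)\ge1-\alpha$. The coverage converges to $1-\alpha$ if the vector $Y(1)-Y(0)$ has ridge loss $o(V)$.*

## 6. Conclusion and Discussion

The Gram–Schmidt Walk design supports Gaussian inference with $o(n)$ covariates, and with arbitrarily many when $\phi\to1$. Its exact asymptotic variance is $\phi$ times the previously known finite-sample bound.

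Our results do not cover $\phi<1/2$, where the earlier low-dimensional theorems remain the reference. The restriction is essential only in the exponential moment bound of Lemma A3. We also assume equal treatment probabilities, and we do not claim that the exponents in Theorem 2 are optimal.

## Appendix

### A1. Ridge regression on subsets

For $A\subset[n]$, let $R_A=(I+\sum_{i\in A}x_ix_i^\top)^{-1}$. Let $P_A$ be the $n\times n$ matrix equal to $(I+J_{AA})^{-1}$ on $A\times A$ and zero elsewhere. Let
$$
F_A(\beta)=\sum_{i\in A}(\mu_i-x_i^\top\beta)^2+\|\beta\|^2
$$
have minimizer $\beta_A$ and minimum $\Phi(A)$.

**Lemma A1.**

*(i) We have $\Phi(A)=\mu^\top P_A\mu=\max\{2v^\top\mu-v^\top(I+J)v:\operatorname{supp}v\subset A\}$, and $(P_A\mu)_i=\mu_i-x_i^\top\beta_A$ for $i\in A$. In particular, $0\preceq P_B\preceq P_A\preceq I$ for $B\subset A$.*

*(ii) $F_A(\beta)-\Phi(A)=\|\beta-\beta_A\|^2+\sum_{i\in A}\{x_i^\top(\beta-\beta_A)\}^2$.*

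*(iii) For $g\in\mathbb R^K$,*
$$
g^\top R_Ag=\min\{\|v\|^2+\|g-\mathbf x^\top v\|^2:\operatorname{supp}v\subset A\}=\|g\|^2-(\mathbf xg)^\top P_A(\mathbf xg).
$$

*(iv) Let $p$ be the pivot, $B$ the set of other alive units, and $\lambda=x_p^\top R_Bx_p\in[0,1]$. Then $\mathbf x^\top u=R_Bx_p$. For $i\in B$, we have $u_i=-x_i^\top R_Bx_p$ and $|u_i|\le1/2$. Moreover,*
$$
P_{B\cup\{p\}}-P_B=\frac{uu^\top}{1+\lambda},\qquad u^\top\mu=\mu_p-x_p^\top\beta_B=(1+\lambda)(P_{B\cup\{p\}}\mu)_p .
$$

*Proof.* Parts (i)–(iii) follow by completing the square and applying Woodbury's identity.

For (iv), let $v$ be the restriction of $u$ to $B$. The objective is $1+\|v\|^2+\|x_p+\mathbf x^\top v\|^2$. Minimizing it gives the stated $u$, with minimum value $1+\lambda$. The block inverse formula gives the displayed identities.

Finally, put $\lambda'=x_i^\top R_{B\setminus\{i\}}x_i$. The Sherman–Morrison formula and $R_{B\setminus\{i\}}\preceq I$ give $\|R_Bx_i\|\le\sqrt{\lambda'}/(1+\lambda')\le1/2$. Since $\|x_p\|\le1$, this bounds $u_i$. ∎

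### A2. The walk in continuous time

Draw independent uniforms $U=(U_1,\dots,U_n)$, and always choose as pivot the alive unit with the largest $U_i$. This reproduces Step 1. Let $w$ be an independent Brownian motion. Run $dz(t)=u(t)\,dw(t)$, recomputing $u$ whenever a unit freezes. Observed at the freezing times, this process is the design.

A *phase* is the period during which one unit is the pivot. In the phase of $p$, the coordinate $z_p$ is a Brownian motion stopped at $\pm1$. Hence, at any stopping time $t$ in that phase,
$$
\mathbb E(\text{remaining length of the phase}\mid\text{past})=1-z_p(t)^2\le1. \tag{2}
$$

Let $B_t$ be the set of alive units other than the pivot. Each unit leaves this set once, either by becoming the pivot or by freezing early. List these removals one at a time. Removal $k$ occurs at a stopping time $t_k$, in a phase that ends at $t_k'$. It decreases $P_{B_t}$ by a matrix $D_k\succeq0$ that is known at time $t_k$. By Lemma A1(i) and (iv),
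$$
u(t)u(t)^\top\preceq2\sum_kD_k\,\mathbf 1\{t_k\le t<t_k'\},\qquad \sum_kD_k=(I+J)^{-1}. \tag{3}
$$
Telescoping of this kind underlies the bounds of Bansal et al. (2019) and Harshaw et al. (2024).

For $s\in(0,1]$, let $S=S(s)=\{i:U_i\le s\}$. Let $\sigma=\sigma(s)$ be the first time at which all units outside $S$ are frozen. Let $A=A(s)\subset S$ be the alive set at that time. No unit of $S$ is a pivot before $\sigma$. In the next two lemmas, all expectations are conditional on $U$.

**Lemma A2.** *For every continuous square-integrable $\mathbb R^n$-valued martingale $m$,*
$$
\mathbb E\int_0^\sigma\{u(t)^\top m(t)\}^2dt\le8\,\mathbb E\{m(\sigma)^\top(P_{[n]}-P_A)m(\sigma)\}.
$$

*Proof.* Consider a removal $k$ in a phase completed by time $\sigma$. From $t_k$ onward, $D_k^{1/2}m(t)$ is a martingale. Let $m^*(t)$ be the running maximum of its squared norm, set to zero before $t_k$. By (2) and Doob's inequality,
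$$
\mathbb E\int_{t_k}^{t_k'}m^*(t)\,dt=\mathbb E\int_{[t_k,t_k']}(t_k'-t)\,dm^*(t)\le\mathbb E\,m^*(\sigma)\le4\,\mathbb E\{m(\sigma)^\top D_km(\sigma)\}.
$$
These $D_k$ sum to $P_{[n]}-P_A$. Summing over $k$ and using (3) proves the lemma. ∎

The next lemma shows that early freezing does little to the regression, whatever the pivot order.

**Lemma A3.** *We have $\mathbb ER_A\preceq CR_S$, and $\mathbb Ez_i(\sigma)^2\le Cx_i^\top R_Sx_i$ for $i\in S$. Moreover, for every $\mu$,*
$$
\mathbb E\{\Phi(S)-\Phi(A)\}\le C\sum_{i\in S}(P_S\mu)_i^2\;x_i^\top R_Sx_i .
$$

*Proof.* Put $\omega=\pi/2$. For $i\in S$ and $t\le\sigma$, put $Q_i(t)=\int_0^tu_i^2\,dt'$.

*Step 1: an exponential moment.* We show that, at every stopping time $t\le\sigma$,
$$
\mathbb E\big[e^{\omega^2\{Q_i(\sigma)-Q_i(t)\}}\mid\text{past}\big]\le C. \tag{4}
$$
By Lemma A1, the process $(P_{B_t\cup\{i\}})_{ii}$ is nonincreasing and takes values in $[1/2,1]$. Let $b_t$ be the smaller of $1/4$ and twice its decrease during the current phase, including the decrease when the pivot is selected.

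Lemma A1(iv) gives $u_i(t)^2\le b_t$. The step function $b_t$ increases within each phase and is reset to zero between phases. Its total increase is at most $1$.

For $|y|\le1$ and $0\le b\le1/4$, define
$$
\psi(y,b)=\frac{\cos(\theta y)}{\cos\theta},\qquad \theta=\omega\sqrt{2b}\le\frac{\pi}{2\sqrt2}.
$$
Then $1\le\psi\le3$, $\psi(\pm1,b)=\psi(y,0)=1$ and $\tfrac12\partial_y^2\psi=-\omega^2b\psi$. Also $\partial_b\log\psi\le\omega^2\tan\theta/\theta\le5$.

Let $b_t^+$ denote the total increase of $b$ up to time $t$, and consider
$$
\exp\Big(\omega^2\int_0^tb_{t'}\,dt'-5b_t^+\Big)\,\psi(z_p(t),b_t).
$$
By Itô's formula, this process is a local martingale between the jumps of $b$. It does not increase at those jumps or at a change of pivot. It is therefore a nonnegative supermartingale, and (4) follows with $C=3e^5$.

*Step 2: weights that vanish at freezing.* Define real processes $W_i$ and $N_i$ by
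$$
W_i+\mathrm iN_i=\exp\{\mathrm i\omega z_i+\omega^2Q_i/2\}.
$$
By Itô's formula and (4), both are square-integrable martingales, and $dW_i=-\omega N_iu_i\,dw$. We have $W_i(0)=1$, and $W_i=0$ once unit $i$ is frozen. Evaluating at time $\sigma$ and using (4) again,
$$
\begin{aligned}
\mathbb E\{(W_i-1)^2+N_i^2\}&=\mathbb Ee^{\omega^2Q_i(\sigma)}-1
=\omega^2\,\mathbb E\int_0^\sigma e^{\omega^2\{Q_i(\sigma)-Q_i(t)\}}dQ_i(t)\\
&\le C\,\mathbb EQ_i(\sigma)=C\,\mathbb Ez_i(\sigma)^2 .
\end{aligned}\tag{5}
$$

*Step 3: a lower bound on $\Phi(A)$.* Let $v=P_S\mu$. Put $\tilde v_i=v_iW_i(\sigma)$ for $i\in S$ and $\tilde v_i=0$ otherwise. The vector $\tilde v$ is supported on $A$, and $(I+J)v$ agrees with $\mu$ on $S$. Lemma A1(i) thus gives
$$
\Phi(A)\ge2\tilde v^\top\mu-\tilde v^\top(I+J)\tilde v=\Phi(S)-\|\tilde v-v\|^2-\|\mathbf x^\top(\tilde v-v)\|^2 .
$$
The $j$th coordinate of $\mathbf x^\top(\tilde v-v)$ equals $-\omega\int_0^\sigma u^\top m^{(j)}dw$. Here $m^{(j)}$ is the martingale with entries $v_ix_{ij}N_i$ on $S$ and zero elsewhere.

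Apply Itô's isometry and Lemma A2 to each coordinate, and sum over $j$ using $\|x_i\|\le1$. Together with (5), this yields
$$
\mathbb E\{\Phi(S)-\Phi(A)\}\le C\sum_{i\in S}v_i^2\;\mathbb Ez_i(\sigma)^2. \tag{6}
$$

*Step 4: the leverages.* Apply (6) with $\mu=\mathbf xg$ and bound $z_i^2$ by $1$. By Lemma A1(iii), the left side is $\mathbb Eg^\top(R_A-R_S)g$. Also $v_i=x_i^\top R_Sg$ on $S$, so $\|v\|^2\le g^\top R_Sg$. Hence $\mathbb ER_A\preceq CR_S$.

For $i\in S$ and $t<\sigma$, Lemma A1(iv) gives $u_i^2\le(u^\top\mathbf xx_i)^2$. Lemma A2, applied to the constant vector $\mathbf xx_i$, then gives
$$
\mathbb Ez_i(\sigma)^2=\mathbb EQ_i(\sigma)\le8\,\mathbb Ex_i^\top R_Ax_i\le Cx_i^\top R_Sx_i .
$$
Substituting this into (6) completes the proof. ∎

### A3. Averaging over the pivot order

Expectations are now unconditional, so $S$ is a Bernoulli sample with rate $s$. Put $R=(I+s\,\mathbf x^\top\mathbf x)^{-1}$ and $\beta(s)=sR\mathbf x^\top\mu$. Then $r(s)=\mu-\mathbf x\beta(s)$ and $\beta(s)=s\,\mathbf x^\top r(s)$. The first inequality below is of the type proved for random-design ridge regression by Mourtada and Rosasco (2022).

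**Lemma A4.** *We have $\mathbb ER_S\preceq2R$. The excess loss $\Omega=F_S(\beta(s))-\Phi(S)$ satisfies $\mathbb E\Omega\le Csh(s)$.*

*Proof.* Write $\zeta_i=\mathbf 1\{i\in S\}-s$, and drop the argument $s$ from $r_i$, $\ell_i$ and $h$.

For fixed $g$, use $v_i=\mathbf 1\{i\in S\}x_i^\top Rg$ in Lemma A1(iii). Then
$$
g-\mathbf x^\top v=Rg-\sum_i\zeta_i(x_i^\top Rg)x_i .
$$
Therefore $\mathbb Eg^\top R_Sg\le\|Rg\|^2+2s\|\mathbf xRg\|^2\le2g^\top Rg$.

Next, $\Omega=g^\top R_Sg$ for the random vector
$$
g=\sum_{i\in S}r_ix_i-\beta(s)=\sum_i\zeta_ir_ix_i .
$$
Let $\Gamma=\mathbf xR\mathbf x^\top$, whose diagonal entries are the $\ell_i$. Since $0\preceq s\Gamma\preceq I$, we have $s\ell_i\le1$ and $s\sum_j\Gamma_{ij}^2\le\ell_i$.

In Lemma A1(iii), take $v_j=\mathbf 1\{j\in S\}\sum_{i\ne j}\Gamma_{ij}\zeta_ir_i$. Then $\mathbb E\|v\|^2\le s^2\sum_{i,j}\Gamma_{ij}^2r_i^2\le sh$, and
$$
g-\mathbf x^\top v=Rg+s\sum_i\zeta_i\ell_ir_ix_i-\sum_{i\ne j}\zeta_i\zeta_j\Gamma_{ij}r_ix_j .
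$$
By independence and $\|x_i\|\le1$, the three terms have second moments at most $sh$, $sh$ and $2sh$. Hence $\mathbb E\Omega\le13sh$. ∎

**Lemma A5.** *For every $s\in(0,1]$ and $i\in[n]$,*
$$
\mathbb E\big[\mathbf 1\{i\in S\}\{z_i(\sigma)^2+x_i^\top R_Ax_i\}\big]\le Cs\ell_i(s),\qquad \mathbb E\{F_S(\beta(s))-\Phi(A)\}\le Csh(s).
$$

*Proof.* Since $R_{S\cup\{i\}}\preceq R_S$, Lemma A4 gives
$$
\mathbb E[\mathbf 1\{i\in S\}x_i^\top R_Sx_i]\le s\,\mathbb Ex_i^\top R_Sx_i\le2s\ell_i(s).
$$
With Lemma A3, this proves the first claim.

For $i\in S$, we have $(P_S\mu)_i=r_i(s)-x_i^\top\{\beta_S-\beta(s)\}$. Lemma A1(ii) and $x_i^\top R_Sx_i\le1$ then imply
$$
\sum_{i\in S}(P_S\mu)_i^2\,x_i^\top R_Sx_i\le2\sum_{i\in S}r_i(s)^2x_i^\top R_Sx_i+2\Omega .
$$
Lemmas A3 and A4 now give the second claim. ∎

### A4. Proof of Theorem 1

Call $\sigma(U_p)$ the *turn* of unit $p$. Let $a_p$ be the value of $z_p$ at its turn, and let $z_p$ now denote its final value. If $p$ is already frozen, its phase is empty.

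The state at the turn of $p$, given $U_p=s$, has the same law as $z(\sigma(s))$ given $p\in S(s)$. Thus, for every nonnegative $f$,
$$
\mathbb E\sum_pf\{p,U_p,z(\sigma(U_p))\}=\int_0^1\frac1s\,\mathbb E\sum_{p\in S(s)}f\{p,s,z(\sigma(s))\}\,ds. \tag{7}
$$

*The coupling.* At the end of the phase of $p$, set $\varepsilon_p=z_p$, with one exception. If $a_pz_p>0$, reverse the sign with probability $|a_p|/(1+|a_p|)$, using independent randomness.

Given $U$ and the past at its turn, $z_p$ has mean $a_p$. Hence $\varepsilon_p$ is conditionally fair, and it differs from $z_p$ with conditional probability $|a_p|/2$. In particular, the signs are mutually independent and independent of $U$.

Write $\theta_p=r_p(U_p)$, so that $\mathbb E\sum_p\theta_p^2=V$. Then
$$
z^\top\mu-\sum_p\varepsilon_p\theta_p=\sum_p\Big\{(z_p-a_p-\varepsilon_p)\theta_p+\int_{\text{phase of }p}(u^\top\mu-\theta_p)\,dw\Big\}.
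$$
Given $U$, the summands are martingale differences in the order of the turns. The conditional second moment of $z_p-a_p-\varepsilon_p$ is at most $2|a_p|$. The mean square to be bounded is therefore at most $4E_1+2E_2$, where
$$
E_1=\mathbb E\sum_p|a_p|\theta_p^2,\qquad E_2=\mathbb E\sum_p\int_{\text{phase of }p}(u^\top\mu-\theta_p)^2dt .
$$
By (7) and Lemma A5, $\mathbb E\sum_pa_p^2\theta_p^2\le CH$. The Cauchy–Schwarz inequality gives $E_1\le C\sqrt{HV}$.

*The start of each phase.* If $p$ is alive at its turn, let $m_p$ and $\lambda_p$ be the initial values of $u^\top\mu$ and $\lambda$ in its phase. Otherwise set $m_p=\lambda_p=0$.

If $p$ is alive, $U_p=s$, and $A$ is the alive set at its turn, Lemma A1(iv) and the Sherman–Morrison formula give
$$
m_p-r_p(s)=\lambda_pr_p(s)-(1+\lambda_p)x_p^\top\{\beta_A-\beta(s)\},\qquad \lambda_p\le\min(1,\,2x_p^\top R_Ax_p).
$$
By Lemma A1(ii),
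$$
\sum_{p\in A}[x_p^\top\{\beta_A-\beta(s)\}]^2\le F_S(\beta(s))-\Phi(A).
$$
If $p$ is frozen, then $(m_p-\theta_p)^2=a_p^2\theta_p^2$. Combining these facts with (7) and Lemma A5 yields
$$
\mathbb E\sum_p\{(m_p-\theta_p)^2+\lambda_p\theta_p^2\}\le CH. \tag{8}
$$

*Changes within a phase.* Let $\Lambda$ be the sum of $\mu^\top D_k\mu$ over the removals caused by early freezing. The selection of pivot $p$ contributes $m_p^2/(1+\lambda_p)$ to $\sum_k\mu^\top D_k\mu=V$. Hence, by (8) and $H\le V$,
$$
\mathbb E\Lambda=\mathbb E\sum_p\Big(\theta_p^2-\frac{m_p^2}{1+\lambda_p}\Big)\le\mathbb E\sum_p\big(2|\theta_p|\,|\theta_p-m_p|+\lambda_p\theta_p^2\big)\le C\sqrt{HV}.
$$

Let $B$ be the initial value of $B_t$ in the phase of $p$. During that phase, Lemma A1(ii) and (iv) give
$$
\{u(t)^\top\mu-m_p\}^2\le\|\beta_{B_t}-\beta_B\|^2\le F_{B_t}(\beta_B)-\Phi(B_t)\le\Phi(B)-\Phi(B_t).
$$
The last quantity is the sum of $\mu^\top D_k\mu$ over the early freezings so far in the phase. Applying (2) at each such freezing and at each turn, we obtain
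$$
E_2\le2\,\mathbb E\sum_p(m_p-\theta_p)^2+2\,\mathbb E\Lambda\le C\sqrt{HV}.
$$
This proves the theorem. ∎

### A5. Proofs of the remaining results

**Proof of Theorem 2.** We use two published results.

- Raič (2019, Theorem 1.1): for independent centered $T_i\in\mathbb R^q$ whose covariances sum to $I_q$, the Gaussian approximation error of $\sum_iT_i$ over convex sets is at most $(42q^{1/4}+16)\sum_i\mathbb E\|T_i\|^3$.
- Ball (1993), in the form stated in Raič (2019, Section 1): the inner and outer shells of width $c$ of a convex set have standard Gaussian measure at most $4q^{1/4}c$.

Let $T=\sum_i\varepsilon_i\mathbf r_i(U_i)$. Polarizing $\int_0^1\|r(s)\|^2ds=V$ shows that $\mathrm{Cov}(T)=I_q$. Theorem 1 gives $\mathbb E\|M-T\|^2\le C\sqrt{qH_+}$.

Outside the event $\|M-T\|\ge c$, compare $\mathcal Q$ with its inner and outer parallel sets at distance $c$, which are convex. The approximation error for $M$ exceeds that for $T$ by at most $4q^{1/4}c+C\sqrt{qH_+}/c^2$. Take $c^3=q^{1/4}H_+^{1/2}$, letting $c\downarrow0$ if $H_+=0$. ∎

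**Proof of Corollary 1.** Theorem 1 and the triangle inequality in $L^2$ give
$$
|\mathrm{Var}(z^\top\mu)-V|\le CH^{1/4}V^{3/4}. \tag{9}
$$
Part (i) follows from $H\le\rho V$.

For (ii), note that $\ell_i(s)\le\min(1,\ell/s)$ and $\|r(s)\|\le\|\mu\|$. Hence
$$
H\le\ell\log(e/\ell)\,\|\mu\|^2. \tag{10}
$$
With $V\le\|\mu\|^2$, this proves the upper bound. The lower bound holds because the $i$th diagonal entry of $\mathrm{Cov}(z)-(I+J)^{-1}$ is $\ell_i(1)$. ∎

**Proof of Theorem 3.** Combine (9), Theorem 1 and the Lindeberg–Feller theorem. ∎

**Proof of Corollary 2.** Condition 1 follows from (10). The matrix $G_s=sJ(I+sJ)^{-1}$ satisfies $G_s^2\preceq G_s\preceq G_1$, so its rows have squared norm at most $\ell$. Thus $|r_i(s)|\le|\mu_i|+\sqrt\ell\,\|\mu\|=o(\sqrt V)$ uniformly in $i$ and $s$. This gives Condition 2. ∎

**Proof of Corollary 3.** Put $\beta^\circ=\xi b/\sqrt\rho$, so that $\mu=e+\mathbf x\beta^\circ$ and $Je=0$. Then
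$$
\int_0^1\|r(s)-e\|^2ds=V-\|e\|^2=(\mathbf x\beta^\circ)^\top(I+J)^{-1}\mathbf x\beta^\circ\le\|\beta^\circ\|^2=o(\|e\|^2).
$$
Since $\ell_i(s)\le1$ and $\sum_i\ell_i(s)\le\min(n,K/s)$, for every $L$ we have
$$
H\le2\|\beta^\circ\|^2+2\sum_ie_i^2\,\mathbf 1\{ne_i^2>L\|e\|^2\}+2L\|e\|^2\,\frac Kn\Big(1+\log\frac nK\Big).
$$
Letting $n\to\infty$ and then $L\to\infty$ gives $H/V\to0$.

By Theorem 1 and the first display, $z^\top\mu$ is within $o(\|e\|)$ of $\sum_i\varepsilon_ie_i$ in $L^2$. The uniform integrability assumption implies $\max_i|e_i|=o(\|e\|)$, so Lindeberg's theorem completes the proof. ∎

**Proof of Theorem 4.** By symmetry, take $a=1$. Corollary 1 gives $\mathrm{Cov}(z)\preceq CI$. Hence
$$
\tfrac12\|\hat Y(1)\|^2-\|Y(1)\|^2=\sum_iz_iY_i(1)^2
$$
has second moment $o(V^2)$. The vector $\hat Y(1)-Y(1)$ has entries $z_iY_i(1)$, so
$$
\mathbb E\|G^{1/2}\{\hat Y(1)-Y(1)\}\|^2\le C\sum_iG_{ii}Y_i(1)^2=o(V).
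$$
Also $\|G^{1/2}Y(1)\|^2=O(V)$ and $V_1=\|Y(1)\|^2-Y(1)^\top GY(1)$. Therefore $\hat V_1-V_1=o_{\mathbb P}(V)$.

Let $V_\tau$ be the ridge loss of $Y(1)-Y(0)$. The triangle inequality gives
$$
V^{1/2}\le V_1^{1/2}+V_0^{1/2}\le V^{1/2}+V_\tau^{1/2}.
$$
Both coverage statements now follow from (1). ∎
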